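\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\RH}[1]{(\mathrm{R}_{#1})}
\newcommand{\RM}[1]{(\mathrm{R}^*_{#1})}
\newcommand{\Rone}{\mathrm{R}_1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

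\title[Reverse H\"older and linear BSDE systems]{The Reverse H\"older Inequality and Linear BSDE Systems: Arbitrary Coefficients, the Optimal Exponent, and Existence without Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson proved that a linear BSDE system with a bmo coefficient is well-posed in $\sS^q$ exactly when the associated matrix stochastic exponential is a true martingale and satisfies the reverse H\"older inequality with the conjugate exponent. We remove both the martingale condition and the standing assumption on the coefficient. For an arbitrary coefficient and every $q\in(1,\infty]$, the equation is well-posed if and only if the coefficient is in bmo and the reverse H\"older inequality holds. We also show that well-posedness in $\sS^\infty$ always extends to finite $q$, and we find the optimal threshold for this extension. Finally, for bmo coefficients we give a necessary and sufficient condition for existence alone, and show that it is strictly weaker than well-posedness.
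\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $d$-dimensional Brownian motion on a probability space $(\Omega,\sF,\bP)$. Let $A$ be a progressively measurable process with values in $(\R^{n\times n})^d$, about which we assume only that $\int_0^T|A|^2dt<\infty$ a.s. Two linear equations are attached to $A$. One is the matrix SDE
\begin{equation*}
 dS=SA\,dB,\qquad S_0=I,
\end{equation*}
whose solution is the stochastic exponential of $\int A\,dB$. The other is the BSDE
\begin{equation}\label{bsde}
 Y=\xi+\int_\cdot^T(AZ+\beta)\,dt-\int_\cdot^T Z\,dB .
\end{equation}
Our aim is to read off the solvability of \eqref{bsde} from $S$. The central condition is the reverse H\"older inequality $\RH{p}$, which asks for a constant $C$ such that
\begin{equation}\label{rp}
 \bE_\tau\big[|S_\tau^{-1}S_T|^p\big]\le C\quad\text{for every stopping time }\tau .
\end{equation}
In the scalar case, $A\in\bmo$ if and only if $S$ is a true martingale satisfying $\RH{p}$ for some $p>1$; see \cite{Kaz}. For $n>1$, membership in $\bmo$ guarantees neither property (see \cite{Emery} and \cite{JZ}). This is a basic obstacle in the study of quadratic BSDE systems, whose linearizations have $\bmo$ coefficients (see \cite{HR}, \cite{JZ} and \cite{Jac}).

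Delbaen and Tang \cite{DT} used the reverse H\"older inequality to solve \eqref{bsde} when $n>1$, and Jackson \cite{Jac} turned the connection into an equivalence. Let $q\in(1,\infty]$ and let $p$ be its conjugate. Jackson's theorem says that, \emph{provided $A\in\bmo$}, equation \eqref{bsde} is well-posed in $\sS^q$ if and only if $S$ satisfies $\RH{p}$ \emph{and is a true martingale}. We are not aware of a later improvement of this theorem, and it is the starting point of the present paper.

\subsection{Our results}

\subsubsection{The equivalence for arbitrary coefficients}
The paper makes three contributions. The first is Theorem \ref{thm:main}, which shows that for every coefficient $A$ and every $q\in(1,\infty]$,
\begin{align*}
 \text{\eqref{bsde} is well-posed in }\sS^q
 &\iff A\in\bmo\text{ and $S$ satisfies }\RH{p}\\
 &\iff S\text{ is a true martingale satisfying $\RH{r}$ for some }r>p .
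\end{align*}
Thus the martingale condition in Jackson's theorem is redundant, and the $\bmo$ assumption is itself a consequence of well-posedness. The individual implications proved in the paper are collected in the following table.

\begin{center}\footnotesize
\begin{tabular}{l|l|l}
\textbf{Hypothesis}&\textbf{Conclusion}&\textbf{Reference}\\ \hline
$A\in\bmo$ and $S_T\in L^p$& $S$ is a true martingale; uniqueness in $\sS^q$&Corollary \ref{cor:mart}\\
$A\in\bmo$ and $\RH{1}$& well-posedness for an explicit range of finite $q$&Theorem \ref{thm:sharp}\\
$\|Z\|\le C\|Y\|$ for homogeneous solutions&$A\in\bmo$&Proposition \ref{pro:energybmo}\\
$S$ is a true martingale with $\RH{r}$, $r>1$&$A\in\bmo$&Proposition \ref{pro:rhbmo}\\
$A\in\bmo$& existence in $\sS^q$ is equivalent to \eqref{three}&Theorem \ref{thm:exist}
\end{tabular}
\end{center}

The first row settles a point raised in \cite[Remark 3.6]{Jac}, where the uniqueness argument of \cite[Theorem 3.2]{DT} could not be completed without assuming that $S$ is a true martingale. The fourth row extends the classical scalar converse to matrices. For $q=\infty$, the third row is analogous to the theorem of Kenig, Kirchheim, Pipher and Toro \cite{KKPT} that Carleson measure estimates for bounded solutions of a scalar elliptic equation force the $A_\infty$ property. No change of measure is available for systems, and we prove these two rows by constructing explicit test solutions.

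\subsubsection{The endpoint and the optimal exponent}
For a true martingale $S$ and $p>1$, it is known that $\RH{p}$ improves to $\RH{r}$ for some $r>p$; see \cite[Theorem 3.1]{DT} and \cite[Proposition 1.4]{Jac}. Our second contribution is the corresponding statement at $p=1$, in sharp form. Suppose that $\RH{1}$ holds with constant $R$. Theorem \ref{thm:sharp} shows that \eqref{bsde} is well-posed in $\sS^q$, $1<q<\infty$, whenever $\frac12\|A\|_{\bmo}^2<\Psi(q,R)$, where
\begin{equation}\label{psi}
 \Psi(q,R)=\log\frac q\rho-1+\frac{2\rho-1}{q},\qquad \rho=\min\{\max\{q/2,1\},R\}.
\end{equation}
For every $q$ and $R$ this threshold is the best possible, already when $n=2$. In particular, $q\ge R\exp(1+\frac12\|A\|^2_{\bmo})$ is always sufficient. When $n=1$ one has $R=1$, and \eqref{psi} corresponds to the known sharp reverse H\"older exponent for $A_\infty$ weights on an interval; see Vasyunin \cite{Vas}.

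\subsubsection{Existence without uniqueness}
One may hope to weaken the hypotheses further and deduce $\RH{p}$ from the mere solvability of \eqref{bsde} for all data. This is false, and our third contribution identifies what is true instead. By Theorem \ref{thm:exist}, for $A\in\bmo$ solvability for all data is equivalent to a reverse H\"older inequality with a remainder term. It is also equivalent to a three-point inequality for the moments of $S$. As an application we treat \'Emery's example, a rotation stopped when its angle leaves $(-a,a)$. The equation is well-posed in $\sS^q$ for $a<\pi/(2\sqrt p)$ and has no solution for some data when $a=\pi/(2\sqrt p)$. For larger $a$ it has infinitely many solutions for all data. For uniqueness alone we give only the sufficient condition in the table.

\subsection{Structure of the paper}
The introduction ends with notation and background. Section \ref{sec:counter} gives examples which mark the limits of our results. Section \ref{sec:self} derives the martingale property and the optimal exponent from the reverse H\"older inequality. Section \ref{sec:bmo} shows that the $\bmo$ condition is necessary and proves Theorem \ref{thm:main}. Existence alone is studied in Section \ref{sec:exist}.

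\subsection{Notations and Preliminaries}

\subsubsection{The probabilistic setup}
The horizon $T$ is finite, $(\sF_t)$ is the augmented filtration of $B$, and stopping times take values in $[0,T]$. We write $\bE_\tau$ and $\bP_\tau$ for conditioning on $\sF_\tau$, and $\bE[\eta;F]$ for $\bE[\eta1_F]$. The exponents $p\in[1,\infty)$ and $q\in(1,\infty]$ are always conjugate, and $r'$ is the conjugate of $r$. Constants may depend on $n$, $d$ and the exponents without mention.

\subsubsection{Conventions for multi-dimensional processes}
We write $A=(A_1,\dots,A_d)$ with $A_k\in\R^{n\times n}$, and $Z=(Z_1,\dots,Z_d)$ with columns $Z_k\in\R^n$. Then $AZ=\sum_kA_kZ_k$, $A\,dB=\sum_kA_k\,dB^k$ and $Z\,dB=\sum_kZ_k\,dB^k$. The letter $v$ denotes a row vector. We use $|\cdot|$ for the Euclidean norm of vectors and of $Z$, and for the operator norm of matrices. The Hilbert--Schmidt norm is $|\cdot|_2$. We set
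\[
 |A|^2=\sup_{|v|=1}\sum_k|vA_k|^2,\qquad |A|_2^2=\sum_k|A_k|_2^2 ,
\]
so that $|A|\le|A|_2\le\sqrt n|A|$ and $|AZ|\le|A||Z|$. The choice of norm matters only for the sharp constant \eqref{psi}. The norm of a matrix is at most the sum of the lengths of its rows. Hence, to bound a positive moment of a random matrix $\Gamma$, it suffices to bound that of $|v\Gamma|$ for deterministic unit vectors $v$.

\subsubsection{Spaces of processes}
The space $\sS^q$ consists of the continuous adapted processes for which $\|Y\|_{\sS^q}=\|\sup_t|Y_t|\|_{L^q}$ is finite. For progressively measurable processes we use the norms
\begin{gather*}
 \|\beta\|_{L^{1,q}}=\Big\|\int_0^T|\beta|\,dt\Big\|_{L^q},\qquad
 \|Z\|_{L^{2,q}}=\Big\|\Big(\int_0^T|Z|^2dt\Big)^{1/2}\Big\|_{L^q},\\
 \|Z\|_{\bmo}^2=\sup_\tau\Big\|\bE_\tau\int_\tau^T|Z|^2dt\Big\|_{L^\infty}.
\end{gather*}
We put $\sZ^q=L^{2,q}$ for $q<\infty$ and $\sZ^\infty=\bmo$. When $A\in\bmo$ we write $b=\|A\|_{\bmo}^2$.

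\subsubsection{Well-posedness and the reverse H\"older inequality}
As in \cite{Jac}, BSDE($A$) is equation \eqref{bsde}, and HBSDE($A$) is the same equation with $\beta=0$. In a solution, $Y$ is continuous and adapted, and $Z$ is progressively measurable with $\int_0^T|Z|^2dt<\infty$ a.s. Terminal values are $\sF_T$-measurable.

\begin{definition}
BSDE($A$) is \textbf{well-posed in $\sS^q$} if there is a constant $C$ such that every $(\xi,\beta)\in L^q\times L^{1,q}$ has exactly one solution in $\sS^q\times\sZ^q$, and
\begin{equation}\label{est}
 \|Y\|_{\sS^q}+\|Z\|_{\sZ^q}\le C\big(\|\xi\|_{L^q}+\|\beta\|_{L^{1,q}}\big).
\end{equation}
For HBSDE($A$) we ask the same with $\beta=0$.
\end{definition}

The next two lemmas are standard.

\begin{lemma}\label{lem:sy}
The process $S$ is invertible. A continuous adapted process $Y$ is the first component of a solution of HBSDE($A$) if and only if $SY$ is a local martingale.
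\end{lemma}

\begin{proof}
The solution of $dU=(\sum_kA_k^2\,dt-A\,dB)U$, $U_0=I$, satisfies $d(SU)=0$, so $U=S^{-1}$. For a solution $(Y,Z)$, It\^o's formula gives $d(SY)=\sum_kS(A_kY+Z_k)\,dB^k$. Conversely, if $d(SY)=\sum_k\zeta_k\,dB^k$, then It\^o's formula for $U(SY)$ shows that $Z_k=U\zeta_k-A_kY$ gives a solution.
\end{proof}

\begin{lemma}\label{lem:energy}
If $A\in\bmo$ and $(Y,Z)$ solves HBSDE($A$), then $\|Z\|_{\sZ^q}\le C(b)\|Y\|_{\sS^q}$.
\end{lemma}

\begin{proof}
Assume $Y\in\sS^q$, and let $\tau\le\sigma$ be stopping times with $\int_\tau^\sigma|Z|^2dt$ bounded. It\^o's formula for $|Y|^2$ and Young's inequality give
\[
 \frac12\int_\tau^\sigma|Z|^2dt\le|Y_\sigma|^2+2\int_\tau^\sigma|A|^2|Y|^2dt-2\int_\tau^\sigma Y^\top Z\,dB .
\]
If $q=\infty$, apply $\bE_\tau$. If $q<\infty$, take $\tau=0$ and use the bound $\||A||Y|\|_{L^{2,q}}\le C\|A\|_{\bmo}\|Y\|_{\sS^q}$ of \cite[Lemma 1.4]{DT}. With the Burkholder--Davis--Gundy inequality, it shows that $z=\|Z1_{[0,\sigma]}\|_{L^{2,q}}$ satisfies $z^2\le C\|Y\|_{\sS^q}^2+C\|Y\|_{\sS^q}z$. In both cases we finish by letting $\sigma\uparrow T$.
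\end{proof}

\begin{definition}
Write $S_{\tau,t}=S_\tau^{-1}S_t$. We say that $S$ satisfies $\RH{p}$ if \eqref{rp} holds, and denote the best constant there by $\mathrm R_p(S)$. We say that $S$ satisfies $\RM{p}$ if there is a constant $C$ with $\bE_\tau[\sup_{\tau\le t\le T}|S_{\tau,t}|^p]\le C$ for every stopping time $\tau$.
\end{definition}

\begin{theorem}[{Jackson \cite[Theorem 4.6]{Jac}}]\label{thm:jackson}
Assume that $A\in\bmo$. Then well-posedness of BSDE($A$) in $\sS^q$ is equivalent to well-posedness of HBSDE($A$) in $\sS^q$, and both hold if and only if $S$ is a true martingale satisfying $\RH{p}$.
\end{theorem}

\section{Counterexamples}\label{sec:counter}

In all of our examples $A_k=0$ for $k\ge2$, and we write $A$ for $A_1$. The process
\begin{equation}\label{theta}
 \Theta_t=\int_0^t(T-u)^{-1/2}dB^1_u,\qquad t<T,
\end{equation}
is a Brownian motion run with a deterministic clock which explodes at $T$. We first note that $\RH{p}$ cannot stand entirely alone.

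\begin{example}\label{ex:scalar}
Let $n=1$.

(a) Let $S$ be $1+\Theta$, stopped when it reaches $1/2$. Then $0<S_{\tau,T}\le1$, so every $\RH{p}$ holds. But $S_T=1/2$, so $S$ is not a martingale.

(b) Let $A=B^1_{T/2}1_{(T/2,T]}$. Conditioning on $\sF_{T/2}$ gives $\bE[S_T]=1$. So $S$ is a true martingale satisfying $\RH{1}$, although $A\notin\bmo$.
\end{example}

Following \'Emery \cite{Emery}, we now take $n=2$ and identify $x+iy$ with $\left(\begin{smallmatrix}x&y\\-y&x\end{smallmatrix}\right)$. For complex-valued $A$ we have $S=\exp(\int A\,dB^1-\frac12\int A^2dt)$, and $|A|$ and $|S|$ are the usual moduli. Split $[0,T)$ into an infinite sequence of consecutive deterministic intervals. On such an interval $[t_1,t_2)$ we may use one of two blocks.
\begin{itemize}
\item A \textbf{turn} of size $\nu\ge0$. Here $A$ is an imaginary constant with $\frac12\int_{t_1}^{t_2}|A|^2dt=\nu$. A turn multiplies $|S|$ by $e^\nu$.
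\item A \textbf{bet} with factors $a,u>0$. Take an event $G$, determined by $B^1_{t_2}-B^1_{t_1}$, with $a\bP[G]+u\bP[G^c]=1$, and put $x_t=\bP_t[G]$. Let $A$ be the real process whose stochastic exponential on the interval is $u+(a-u)x_t$. The bet is \emph{won} on $G$, where it multiplies $S$ by $a$. Otherwise it is \emph{lost}, and multiplies $S$ by $u$.
\end{itemize}
During a bet, It\^o's formula for the logarithm gives $\frac12\bE_t\int_t^{t_2}|A|^2ds=g(x_t)$, where
\[
 g(x)=\log\big(u+(a-u)x\big)-(1-x)\log u-x\log a .
\]
Each construction below stops after finitely many blocks a.s., and $A=0$ from then on.

As observed in \cite[Remark 3.6]{Jac}, the inequality is defined in \cite{DT} in the weaker form $\bE_\tau|S_T|^p\le C|S_\tau|^p$. The next example shows that this form does not imply well-posedness.

\begin{example}
Make bets with factors $3/2$ and $1/2$ until the first win, and let $K$ be the number of losses. At the end $\tau$ of this stage, $|S_\tau|=\frac32\cdot2^{-K}$. Then repeat the following at most $\lfloor K/2\rfloor$ times: toss a fair coin (a bet with both factors equal to $1$), stop on tails, and make a turn of size $\log4$ on heads.

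The conditional expected number of remaining blocks is uniformly bounded, so $A\in\bmo$. Also $|S|\le3/2$ at all times. However, $\bE_\tau|S_{\tau,T}|\ge2^{\lfloor K/2\rfloor}$, so $\RH{1}$ fails. The $3\times3$ exponential $\operatorname{diag}(1,S)$ has norm between $1$ and $3/2$, so it satisfies the weaker inequality for every $p$. By Theorem \ref{thm:jackson}, its BSDE is not well-posed in any $\sS^q$.
\end{example}

The last example will show that \eqref{psi} is optimal.

\begin{example}\label{ex:extremal}
Fix $w>1$ and $\rho\ge1$. For $\eps\in(0,1)$ set
\[
 u=\frac1w,\qquad a=\frac{1-\eps u}{1-\eps},\qquad e^{-\nu}=1-\eps u\Big(1-\frac1\rho\Big).
\]
A round consists of a turn of size $\nu$, followed by a bet with factors $a,u$ which is lost with probability $\eps$. We play rounds until the first loss. We claim that
\begin{enumerate}
\item $\Rone(S)=\rho$;
\item $\frac12\|A\|_{\bmo}^2\to\log w-1+\dfrac{2\rho-1}{\rho w}$ as $\eps\to0$;
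\item if $1<q<\rho w$, then $S_T\notin L^p$ for all small $\eps$.
\end{enumerate}

Summing over the number of wins, we find
\begin{equation}\label{series}
 \bE|S_T|^p=\eps(ue^\nu)^p\sum_{j\ge0}\big((1-\eps)(ae^\nu)^p\big)^j .
\end{equation}
For $p=1$ this equals $\eps u/(e^{-\nu}-1+\eps u)=\rho$. Thus $\bE_\tau|S_{\tau,T}|$ equals $\rho$ at the start of a round and is at most $\rho$ during a turn. During a bet it equals
\[
 \frac{(1-x_\tau)u+x_\tau a\rho}{(1-x_\tau)u+x_\tau a}\le\rho,
\]
and after the loss it equals $1$. This proves (1). The logarithm of the ratio of the series \eqref{series} is $\eps\big(p(1-\frac1{\rho w})-1\big)+O(\eps^2)$, which proves (3).

The expected number of rounds is $1/\eps$, so
\[
 e_0:=\frac12\bE\int_0^T|A|^2dt=\frac{\nu+g(1-\eps)}{\eps}\longrightarrow u\Big(1-\frac1\rho\Big)-\log u-(1-u),
\]
which is the limit in (2). The quantity $\frac12\bE_\tau\int_\tau^T|A|^2dt$ is at most $e_0$ during a turn, and equals $g(x_\tau)+x_\tau e_0$ during a bet. The concave function $g(x)+xe_0$ takes the value $e_0-\nu$ at $1-\eps$ and the value $e_0$ at $1$. Its maximum is therefore attained in $[1-\eps,1]$, where $g=O(\eps)$. Hence $\frac12\|A\|^2_{\bmo}=e_0+O(\eps)$, and (2) follows.
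\end{example}

\section{Self-improvement of the Reverse H\"older Inequality}\label{sec:self}

We study $S$ one row at a time. Given a stopping time $\tau$ and a deterministic unit vector $v$, we write
\[
 X_t=|vS_{\tau,t}|,\qquad \bar X_t=\sup_{\tau\le s\le t}X_s,\qquad \tau\le t\le T .
\]

\begin{lemma}\label{lem:polar}
There are a continuous local martingale $N$ and a continuous nondecreasing process $V$, both vanishing at $\tau$, such that
\begin{equation}\label{polar}
 dX=X(dN+dV),\qquad d\langle N\rangle+2\,dV\le|A|^2dt .
\end{equation}
If $A\in\bmo$, then for every stopping time $\sigma\ge\tau$,
\begin{equation}\label{log}
 \bE_\sigma\big[\log(X_T/X_\sigma)\big]\ge2\,\bE_\sigma[V_T-V_\sigma]-\frac b2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=vS_{\tau,\cdot}/X$. It\^o's formula gives the first identity with
\[
 dN=\sum_k(\theta A_k\theta^\top)\,dB^k,\qquad dV=\frac12\sum_k\big(|\theta A_k|^2-(\theta A_k\theta^\top)^2\big)dt ,
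\]
and then $d\langle N\rangle+2\,dV=\sum_k|\theta A_k|^2dt$. If $A\in\bmo$, then $N$ is a square-integrable martingale and $V_T$ is integrable. Now \eqref{log} follows from $d\log X=dN+dV-\frac12d\langle N\rangle$ and $-\frac12d\langle N\rangle\ge dV-\frac12|A|^2dt$.
\end{proof}

\subsection{The martingale property}

Inequality \eqref{log} says that a large value of $X$ is unlikely to disappear before time $T$. It therefore yields a maximal inequality which does not presuppose that $S$ is a martingale. The passage through Jensen's and Doob's inequalities below is the usual bound for the geometric maximal function, used for $A_\infty$ weights in \cite{HP}.

\begin{proposition}\label{pro:max}
If $A\in\bmo$, then
\[
 \bE_\tau[\bar X_T^p]\le e^{1+pb/2}\,\bE_\tau[X_T^p].
\]
In particular, $\RH{p}$ implies $\RM{p}$.
\end{proposition}

\begin{proof}
Let $r>1$. By \eqref{log} and Jensen's inequality, $X_t^{p/r}\le e^{pb/(2r)}\bE_t[X_T^{p/r}]$ for $t\ge\tau$. If $F\in\sF_\tau$ and $\bE[X_T^p;F]<\infty$, Doob's inequality in $L^r$ gives
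\[
 \bE[\bar X_T^p;F]\le e^{pb/2}\Big(\frac r{r-1}\Big)^r\,\bE[X_T^p;F].
\]
Now let $r\to\infty$.
\end{proof}

\begin{corollary}\label{cor:mart}
Let $A\in\bmo$. Then $S$ is a true martingale if and only if $S_T\in L^1$. If $S_T\in L^p$, then for given data BSDE($A$) has at most one solution with $Y\in\sS^q$.
\end{corollary}

\begin{proof}
By Proposition \ref{pro:max} with $\tau=0$, $S_T\in L^p$ implies $\sup_t|S_t|\in L^p$. The case $p=1$ gives the first claim. If $Y\in\sS^q$ is the difference of two solutions, then $SY$ is a local martingale with integrable supremum and terminal value $0$. Hence $Y=0$, and so the two processes $Z$ agree as well.
\end{proof}

The maximal form of the inequality improves itself even at $p=1$. The proof is a version of Gehring's argument \cite{Geh}.

\begin{lemma}\label{lem:gehring}
For any $A$, if $S$ satisfies $\RM{p}$, then it satisfies $\RM{r}$ for some $r>p$.
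\end{lemma}

\begin{proof}
Let $K>1$ be a constant for $\RM{p}$. Fix $F\in\sF_\tau$, and put $\Xi=\bar X_T^p$ and $G(\lambda)=\bE[(\Xi-\lambda)^+;F]$. For $\lambda\ge1$ let $\sigma=\inf\{t\ge\tau:X_t^p>\lambda\}\wedge T$. Then $\{\sigma<T\}=\{\Xi>\lambda\}$, and on this event $\Xi\le\lambda\sup_{t\ge\sigma}|S_{\sigma,t}|^p$. Conditioning on $\sF_\sigma$ gives
\[
 G(\lambda)\le(K-1)\lambda\,\bP[F,\ \Xi>\lambda]=-(K-1)\lambda G'(\lambda)\quad\text{for a.e. }\lambda\ge1 .
\]
Since $G$ is Lipschitz and $G(1)\le K\bP[F]$, we obtain $G(\lambda)\le K\bP[F]\lambda^{-1/(K-1)}$. Therefore $\bP_\tau[\Xi>2\lambda]\le K\lambda^{-K/(K-1)}$, and $\RM{r}$ holds for $p<r<pK/(K-1)$.
\end{proof}

\subsection{The optimal exponent}

We now determine exactly how far $\RH{1}$ improves.

\begin{theorem}\label{thm:sharp}
Let $1<q<\infty$ and $R\ge1$, and define $\Psi$ by \eqref{psi}. If
\[
 \Rone(S)\le R\qquad\text{and}\qquad\tfrac12\|A\|_{\bmo}^2<\Psi(q,R),
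\]
then $S$ satisfies $\RH{p}$ and BSDE($A$) is well-posed in $\sS^q$. For $n=2$, both conclusions can fail if $\Psi(q,R)$ is replaced by any larger number.
\end{theorem}

\begin{proof}
With $\rho$ as in \eqref{psi}, set
\[
 w=\frac q\rho>1,\quad \alpha=w\wedge2,\quad \kappa=(w-2)^+,\quad D=\alpha-1+\kappa R,\quad \delta=\log w-\frac b2 .
\]
In each of the cases $q\le2$, $2\le q\le2R$ and $q\ge2R$ one checks that $D=q-2\rho+1$. The hypothesis on $b$ therefore reads $\delta>D/q$. Since also $\delta<w-1\le D$, the number $\gamma=1-\delta/D$ satisfies $0<\gamma<1/p$.

Fix $\tau$ and $v$, and for $t\ge\tau$ put
\[
 W_t=\bE_t[X_T],\qquad L_t=\log\bar X_t,\qquad h_t=\alpha-1+\kappa\frac{W_t}{X_t},\qquad \eta=\frac{X_T}{\bar X_T}.
\]
By $\RH{1}$ we have $0<W\le RX$, so $\alpha-1\le h\le D$. The measure $dL$ is carried by $\{X=\bar X\}$, and hence
\[
 d\Big(\frac X{\bar X}\Big)=\frac X{\bar X}(dN+dV)-dL,\qquad
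 d\Big(\frac W{\bar X}\Big)=\frac{dW}{\bar X}-\frac WX\,dL .
\]
For $s\ge0$ let $\sigma=\sigma_s=\inf\{t\ge\tau:L_t>s\}\wedge T$. We work on the event $\{\sigma<T\}=\{L_T>s\}$, where $X_\sigma=\bar X_\sigma$. Write $\Delta V=V_T-V_\sigma$ and $\Delta L=L_T-L_\sigma$. The stochastic integral in the first identity is a true martingale. By the second, $W/\bar X+\int_\sigma^\cdot(W/X)\,dL$ is a nonnegative local martingale after $\sigma$. These facts and \eqref{log} give
\begin{align*}
 \bE_\sigma[\eta]&\le1+\bE_\sigma[\Delta V]-\bE_\sigma[\Delta L],\\
 \bE_\sigma[\eta]&\le\frac{W_\sigma}{X_\sigma}-\bE_\sigma\int_\sigma^T\frac WX\,dL,\\
 -\bE_\sigma[\log\eta]&\le\frac b2-2\,\bE_\sigma[\Delta V]+\bE_\sigma[\Delta L],
\end{align*}
and the first line shows that $\bE_\sigma[\Delta L]$ is finite. We add the three lines with weights $\alpha$, $\kappa$ and $1$. Since $\alpha+\kappa=w$ and $w\eta-\log\eta\ge1+\log w$, the left side is at least $1+\log w$. Since $\alpha\le2$, the terms containing $\Delta V$ can be dropped. What remains is
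\begin{equation}\label{key}
 \bE_\sigma\int_\sigma^Th\,dL\le h_\sigma-\delta\le\gamma h_\sigma\qquad\text{on }\{\sigma<T\}.
\end{equation}

Fix $F\in\sF_\tau$ and let $H(s)=\bE[h_{\sigma_s};F,\ \sigma_s<T]$. By a change of variables and \eqref{key},
\[
 G(s):=\int_s^\infty H(u)\,du=\bE\Big[\int_{\sigma_s}^Th\,dL;F\Big]\le\gamma H(s).
\]
Thus $G\le-\gamma G'$ a.e., and so $G(s)\le\gamma D\,\bP[F]e^{-s/\gamma}$. On the other hand, $G(s)\ge(\alpha-1)\bP[F,\ L_T>s+1]$. It follows that $\bP_\tau[\bar X_T>\lambda]\le C\lambda^{-1/\gamma}$, with $C$ independent of $\tau$ and $v$. As $1/\gamma>p$, the process $S$ satisfies $\RM{p}$. In particular it is a true martingale satisfying $\RH{p}$, and Theorem \ref{thm:jackson} gives well-posedness.

For optimality, let $c>\Psi(q,R)$. Use Example \ref{ex:extremal} with the same $\rho$, and with $w$ larger than $q/\rho$ but so close to it that the limit in (2) is less than $c$. For small $\eps$ we get $\Rone(S)\le R$ and $\frac12\|A\|_{\bmo}^2<c$, while $S_T\notin L^p$. So $\RH{p}$ fails, and by Theorem \ref{thm:jackson} well-posedness in $\sS^q$ fails too.
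\end{proof}

\section{The bmo Condition from Well-posedness}\label{sec:bmo}

In this section $A$ is not assumed to be in $\bmo$. We begin with a converse of Lemma \ref{lem:energy}. The idea is to build a solution for which $Z$ has size $\eps|A|$, while $Y$ is bounded up to a martingale whose integrand has size $\eps^2|A|$.

\begin{proposition}\label{pro:energybmo}
Suppose there is a constant $C_0$ such that $\|Z\|_{\sZ^q}\le C_0\|Y\|_{\sS^q}$ for every solution $(Y,Z)\in\sS^q\times\sZ^q$ of HBSDE($A$), whatever its terminal value. Then $A\in\bmo$, and $\|A\|_{\bmo}\le C(C_0)$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$. Put $H=\sum_kA_kA_k^\top$ and $D=\sum_kA_k^2$, and define the skew-symmetric $2n\times2n$ matrices
\[
 J_k=\begin{pmatrix}0&A_k\\-A_k^\top&0\end{pmatrix}\quad(1\le k\le d),\qquad
 J=\begin{pmatrix}0&-D\\D^\top&0\end{pmatrix}.
\]
Let $O$ solve the linear SDE
\[
 dO=\eps\sum_kJ_kO\,dB^k+\Big(\eps J+\frac{\eps^2}2\sum_kJ_k^2\Big)O\,dt,\qquad O_0=I .
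\]
It\^o's formula gives $d(O^\top O)=0$, so $O$ is orthogonal. Let $U$ and $W$ consist of its first and last $n$ rows. Then $UU^\top=WW^\top=I$, $UW^\top=0$, and
\[
 dU=\eps\sum_kA_kW\,dB^k-\Big(\eps DW+\frac{\eps^2}2HU\Big)dt .
\]
Define the $n\times2n$ matrix processes
\[
 M=\sum_k\int_0^\cdot A_k^\top U\,dB^k,\qquad Y=U+\frac{\eps^2}2M,\qquad Z_k=\eps A_kW+\frac{\eps^2}2A_k^\top U .
\]
Since $AZ=\eps DW+\frac{\eps^2}2HU$, we have $dY=-AZ\,dt+Z\,dB$. The orthogonality relations give
\begin{equation}\label{orth}
 \sum_k|Z_k|_2^2=\Big(\eps^2+\frac{\eps^4}4\Big)|A|_2^2,\qquad \sum_k|A_k^\top U|_2^2=|A|_2^2 .
\end{equation}

Fix a stopping time $\tau$ and $F\in\sF_\tau$. Let $\sigma$ be the first time $t\ge\tau$ at which $|M_t-M_\tau|_2=\eps^{-2}$ or $\int_\tau^t|A|_2^2ds=\eps^{-3}$, with $\sigma=T$ if there is no such time. Put $\Lambda=\int_\tau^\sigma|A|_2^2dt\le\eps^{-3}$. By \eqref{orth} and Chebyshev's inequality,
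\begin{equation}\label{exit1}
 \bP\big[F,\ |M_\sigma-M_\tau|_2=\eps^{-2}\big]\le\eps^4\,\bE[\Lambda;F]\le\eps\,\bP[F].
\end{equation}
Each of the $2n$ columns of
\[
 \big(1_F(Y_{\cdot\wedge\sigma}-Y_{\cdot\wedge\tau}),\ 1_F1_{(\tau,\sigma]}Z\big)
\]
is a solution of HBSDE($A$) in $\sS^q\times\sZ^q$, and its first component is bounded by $3\cdot1_F$. Let $r=q$ if $q<\infty$, and $r=2$ if $q=\infty$. The hypothesis and \eqref{orth} give
\[
 \eps\,\|1_F\Lambda^{1/2}\|_{L^r}\le6nC_0\,\bP[F]^{1/r};
\]
when $q=\infty$, this follows by using the $\bmo$ bound at the time $\tau$. Therefore
\begin{equation}\label{exit2}
 \bP[F,\ \Lambda=\eps^{-3}]\le(6nC_0\sqrt\eps)^r\,\bP[F].
\end{equation}

Choose $\eps$ so that $\eps+(6nC_0\sqrt\eps)^r\le1/2$. On $F\cap\{\int_\tau^T|A|_2^2dt>\eps^{-3}\}$, one of the events in \eqref{exit1} and \eqref{exit2} occurs. So $\bP_\tau[\int_\tau^T|A|_2^2dt>\eps^{-3}]\le1/2$ for every $\tau$. Iterating at the times when the integral crosses multiples of $\eps^{-3}$, we get $\bP_\tau[\int_\tau^T|A|_2^2dt>j\eps^{-3}]\le2^{-j}$ for all $j\ge0$. Hence $\|A\|_{\bmo}^2\le2\eps^{-3}$.
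\end{proof}

Next we obtain the same conclusion from a hypothesis on $S$ alone. This time the test solutions are small perturbations of a contracting flow.

\begin{proposition}\label{pro:rhbmo}
If $S$ is a true martingale satisfying $\RH{r}$ for some $r>1$, then $A\in\bmo$, and $\|A\|_{\bmo}\le C(\mathrm R_r(S))$.
\end{proposition}

\begin{proof}
We may assume $r\le2$, so that $r'\ge2$. Put $K=\mathrm R_r(S)^{1/r}$ and $H=\sum_kA_kA_k^\top$. For $\kappa>0$, let $\Phi$ solve the pathwise linear ODE $\dot\Phi=-\kappa H\Phi$, $\Phi_0=I$, and put $\Phi_{s,t}=\Phi_t\Phi_s^{-1}$.

Fix a deterministic time $s$ and a unit column vector $y$. On $[s,T]$ define
\[
 Z_k=\kappa A_k^\top\Phi_{s,\cdot}\,y,\qquad Y=\Phi_{s,\cdot}\,y+\int_s^\cdot Z\,dB .
\]
Then $dY=-AZ\,dt+Z\,dB$. Since $\frac d{dt}|\Phi_{s,t}y|^2=-2|Z_t|^2/\kappa$, we have
\[
 |\Phi_{s,t}y|\le1,\qquad\int_s^T|Z|^2dt\le\frac\kappa2 .
\]
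In particular $\sup_{t\ge s}|Y_t|\in L^{r'}$. Because $S$ is a true martingale, $S_{s,t}=\bE_t[S_{s,T}]$, and Doob's inequality gives $\sup_{t\ge s}|S_{s,t}|\in L^r$. So the local martingale $S_{s,\cdot}Y$ is a true martingale on $[s,T]$, and $y=\bE_s[S_{s,T}Y_T]$. The H\"older and Burkholder--Davis--Gundy inequalities yield
\[
 1\le K\big(\bE_s|Y_T|^{r'}\big)^{1/r'}\le K\big(\bE_s|\Phi_{s,T}y|^2\big)^{1/r'}+KC\sqrt\kappa ,
\]
with $C$ independent of $\kappa$, $s$ and $y$. Choose $\kappa$ so that $KC\sqrt\kappa=1/2$, and let $c=(2K)^{-r'}$. Then for every $s$,
\begin{equation}\label{lower}
 \bE_s\big[\Phi_{s,T}^\top\Phi_{s,T}\big]\ge cI\quad\text{a.s.}
\end{equation}

We now vary the initial time. From $\partial_s\Phi_{s,T}=\kappa\Phi_{s,T}H_s$ we obtain, for every stopping time $\tau$,
\[
 2\kappa\int_\tau^T\tr\big(\Phi_{s,T}^\top\Phi_{s,T}H_s\big)\,ds=n-|\Phi_{\tau,T}|_2^2\le n .
\]
The integrand is nonnegative. The matrix $H_s$ is positive semidefinite and $\sF_s$-measurable, with trace $|A_s|_2^2$. For $F\in\sF_\tau$, Tonelli's theorem and \eqref{lower} therefore give $2\kappa c\,\bE[\int_\tau^T|A|_2^2ds;F]\le n\bP[F]$. Hence $\|A\|_{\bmo}^2\le n/(2\kappa c)$.
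\end{proof}

We can now state the equivalence with no assumption on the coefficient.

\begin{theorem}\label{thm:main}
Let $A$ be progressively measurable with $\int_0^T|A|^2dt<\infty$ a.s. Let $q\in(1,\infty]$, with conjugate $p$. The following statements are equivalent.
\begin{enumerate}
\item $A\in\bmo$ and $S$ satisfies $\RH{p}$.
\item $S$ satisfies $\RM{p}$.
\item $S$ is a true martingale and satisfies $\RH{r}$ for some $r>p$.
\item BSDE($A$) is well-posed in $\sS^q$.
\item HBSDE($A$) is well-posed in $\sS^q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is Proposition \ref{pro:max}.

(2) $\Rightarrow$ (3): The local martingale $S$ has an integrable supremum, and Lemma \ref{lem:gehring} provides $r$.

(3) $\Rightarrow$ (4): Proposition \ref{pro:rhbmo} gives $A\in\bmo$. Since $\RH{r}$ implies $\RH{p}$, Theorem \ref{thm:jackson} applies.

(4) $\Rightarrow$ (5): Take $\beta=0$.

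(5) $\Rightarrow$ (1): By uniqueness, every solution of HBSDE($A$) in $\sS^q\times\sZ^q$ satisfies \eqref{est} with $\xi=Y_T$. So $A\in\bmo$ by Proposition \ref{pro:energybmo}, and Theorem \ref{thm:jackson} gives $\RH{p}$.
\end{proof}

When $p>1$, Proposition \ref{pro:rhbmo} shows that one may also take $r=p$ in (3). Example \ref{ex:scalar} shows that this is not allowed when $p=1$, and that the condition $A\in\bmo$ cannot be deleted from (1). Since (3) is an open condition on $p$, we also obtain the following.

\begin{corollary}
For any $A$, the set of $q\in(1,\infty]$ for which BSDE($A$) is well-posed in $\sS^q$ is either empty or of the form $(q^*,\infty]$ with $1\le q^*<\infty$.
\end{corollary}

\section{Existence without Uniqueness}\label{sec:exist}

\subsection{A criterion for existence}

Here we measure time with the clock $\int|A|^2dt$. For a stopping time $\tau$, a number $s\ge0$ and a row vector $v$, put
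\[
 \tau[s]=\inf\Big\{t\ge\tau:\int_\tau^t|A|^2du\ge s\Big\}\wedge T,\qquad
 m_{\tau,v}(s)=\bE_\tau\big[|vS_{\tau,\tau[s]}|^p;\ \tau[s]<T\big].
\]
Note that $(\tau[s])[s']=\tau[s+s']$, and that a.s.\ $\tau[s]=T$ for all large $s$.

\begin{lemma}\label{lem:clock}
For $r>0$ and $s\ge0$,
\begin{equation}\label{moment}
 \bE_\tau\Big[\sup_{\tau\le t\le\tau[s]}|S_{\tau,t}|^r\Big]\le C(r,s).
\end{equation}
If $A\in\bmo$ and $\ell=2b+1$, there is $c=c(b)>0$ such that for all $\tau$ and $v$,
\begin{equation}\label{death}
 \bE_\tau\big[|vS_{\tau,T}|^p;\ \tau[\ell]=T\big]\ge c|v|^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $|v|=1$. By \eqref{polar}, on $[\tau,\tau[s]]$ we have $\langle N\rangle\le s$ and $|\log X|\le|N|+s/2$. So all conditional moments of the suprema of $X$ and $1/X$ over this interval are bounded in terms of $s$ and the exponent. This gives \eqref{moment}. Markov's inequality gives $\bP_\tau[\tau[\ell]=T]\ge1/2$. By the Cauchy--Schwarz inequality,
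\[
 \tfrac14\le\bE_\tau\big[X_T^p;\ \tau[\ell]=T\big]\,\bE_\tau\big[X_{\tau[\ell]}^{-p}\big],
\]
and \eqref{death} follows.
\end{proof}

Condition (3) below is modelled on the notion of a quasi-hyperbolic operator; see Batty and Tomilov \cite{BT}. The step from a three-point inequality to a lower bound for $I-\sL$ in the proof is taken from that theory.

\begin{theorem}\label{thm:exist}
Let $A\in\bmo$ and $q\in(1,\infty]$, with conjugate $p$. The following statements are equivalent.
\begin{enumerate}
\item For every $\xi\in L^q$, HBSDE($A$) has at least one solution with $Y\in\sS^q$.
\item There is a constant $C$ such that for all $\tau$, $v$ and $s\ge0$,
\begin{equation}\label{remainder}
 \bE_\tau\big[|vS_{\tau,T}|^p;\ \tau[s]=T\big]\le C\big(|v|^p+m_{\tau,v}(s)\big).
\end{equation}
\item There is a number $s>0$ such that for all $\tau$ and $v$,
\begin{equation}\label{three}
 3\,m_{\tau,v}(s)\le|v|^p+m_{\tau,v}(2s).
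\end{equation}
\item There is a constant $C$ such that for every $(\xi,\beta)\in L^q\times L^{1,q}$, BSDE($A$) has a solution satisfying \eqref{est}.
\end{enumerate}
\end{theorem}

Without the remainder $m_{\tau,v}(s)$, condition (2) would be equivalent to $\RH{p}$, by letting $s\to\infty$.

\begin{proof}
Once \eqref{death}, \eqref{remainder} or \eqref{three} holds for deterministic $v$, it holds for $\sF_\tau$-measurable $v$. This follows from \eqref{moment} by approximation with simple random vectors, and we use it freely.

(1) $\Rightarrow$ (2): Let $\mathcal Y$ be the space of $Y\in\sS^q$ for which $SY$ is a local martingale. It is closed in $\sS^q$, because continuous local martingales are stable under uniform convergence in probability. By Lemma \ref{lem:sy}, the map $Y\mapsto Y_T$ sends $\mathcal Y$ onto $L^q$. By the open mapping theorem there is a constant $C_0$ such that each $\xi$ has a solution with $\|Y\|_{\sS^q}\le C_0\|\xi\|_{L^q}$.

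Fix $\tau$, $v\ne0$, $s$ and $F\in\sF_\tau$. Put $\sigma=\tau[s]$ and $x_t=vS_{\tau,t}$, and let
\[
 \xi=|x_T|^{p-2}x_T^\top\,1_{F\cap\{\sigma=T\}},\qquad \Lambda=\bE\big[|x_T|^p;F,\ \sigma=T\big].
\]
By \eqref{moment}, $\Lambda$ is finite, and we may assume it is positive. Then $\|\xi\|_{L^q}=\Lambda^{1/q}$. Let $Y$ be a solution as above. By \eqref{moment}, the local martingale $xY$ has an integrable supremum on $[\tau,\sigma]$, so
\begin{align*}
 \Lambda&=\bE[vY_\tau;F]-\bE[x_\sigma Y_\sigma;F,\ \sigma<T]\\
 &\le C_0\Lambda^{1/q}\Big(|v|\,\bP[F]^{1/p}+\bE[m_{\tau,v}(s);F]^{1/p}\Big).
\end{align*}
Since $F$ is arbitrary, \eqref{remainder} follows.

(2) $\Rightarrow$ (3): Fix $\tau$ and $v$, and put $\tau_k=\tau[k\ell]$ and $a_k=m_{\tau,v}(k\ell)$. Applying \eqref{death} at $\tau_k$ to the vector $vS_{\tau,\tau_k}1_{\{\tau_k<T\}}$ gives
\[
 c\,a_k\le\bE_\tau\big[|vS_{\tau,T}|^p;\ \tau_k<T=\tau_{k+1}\big].
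\]
The events on the right are disjoint, and their union over $i\le k<j$ is $\{\tau_i<T=\tau_j\}$. Summing and applying \eqref{remainder} at $\tau_i$, we get
\[
 \sum_{k=i}^{j-1}a_k\le C_1(a_i+a_j),\qquad 0\le i<j,
\]
where $C_1=C/c$. For an integer $K\ge2$, this implies $a_K\le C_1(a_{K-j}+a_{K+j})$ when $1\le j<K$. Summing over $j$ and using the last display once more,
\[
 (K-1)a_K\le C_1\sum_{k=1}^{2K-1}a_k\le C_1^2(a_0+a_{2K}).
\]
Thus \eqref{three} holds with $s=K\ell$ as soon as $K-1\ge3C_1^2$.

(3) $\Rightarrow$ (4): Replacing $Y$ by $Y+\int_0^\cdot\beta\,dt$ and $\xi$ by $\xi+\int_0^T\beta\,dt$, we may assume $\beta=0$. Let $\tau_0=0$ and $\tau_{k+1}=\tau_k[s]$, and put $\Omega_k=\{\tau_k<T\}$ and $\Gamma_k=S_{\tau_k,\tau_{k+1}}$.

Let $E$ be the Banach space of sequences $x=(x_k)_{k\ge0}$ of random row vectors such that $x_k$ is $\sF_{\tau_k}$-measurable and vanishes off $\Omega_k$, with norm $\|x\|^p=\sum_k\bE|x_k|^p$. Its dual $E^*$ is the corresponding space of column vectors with exponent $q$, under the pairing $\sum_k\bE[x_ky_k]$. By \eqref{moment},
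\[
 (\sL x)_0=0,\qquad(\sL x)_{k+1}=x_k\Gamma_k1_{\Omega_{k+1}}
\]
defines a bounded operator on $E$. Its adjoint is $(\sL^*y)_k=\bE_{\tau_k}[\Gamma_ky_{k+1}]$. Applying \eqref{three} at each $\tau_k$ and summing, we find
\[
 3\|\sL x\|^p\le\|x\|^p+\|\sL^2x\|^p .
\]
It follows that $I-\sL$ is bounded below. Otherwise there would be unit vectors $x^j$ with $x^j-\sL x^j\to0$. Both $\|\sL x^j\|$ and $\|\sL^2x^j\|$ would then tend to $1$, giving $3\le2$. By the Hahn--Banach theorem, every $f\in E^*$ can therefore be written as $f=y-\sL^*y$ with $\|y\|\le C\|f\|$.

Given $\xi\in L^q$, let $\xi_k=\xi1_{\Omega_k\setminus\Omega_{k+1}}$, which is $\sF_{\tau_{k+1}}$-measurable, and let $f_k=\bE_{\tau_k}[\Gamma_k\xi_k]$. The $\xi_k$ have disjoint supports, so \eqref{moment} gives $\|f\|\le C\|\xi\|_{L^q}$. Choose $y$ as above and put $\zeta_k=y_{k+1}+\xi_k$. On $\Omega_k$ define
\[
 Y_t=S_{\tau_k,t}^{-1}\,\bE_t[\Gamma_k\zeta_k],\qquad\tau_k\le t\le\tau_{k+1}.
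\]
This piece starts at $(\sL^*y)_k+f_k=y_k$. It ends at $\zeta_k$, which is $y_{k+1}$ on $\Omega_{k+1}$ and $\xi$ on $\Omega_k\setminus\Omega_{k+1}$. Almost surely there are only finitely many pieces. So $Y$ is continuous, $Y_T=\xi$, and $SY$ is a local martingale. By Lemma \ref{lem:sy}, $Y$ is part of a solution $(Y,Z)$.

Fix $r\in(1,q)$. By \eqref{moment} and H\"older's inequality, $|Y_t|\le C(\bE_t|\zeta_k|^r)^{1/r}$ on the $k$th piece. Doob's inequality then gives
\[
 \Big\|1_{\Omega_k}\sup_{\tau_k\le t\le\tau_{k+1}}|Y_t|\Big\|_{L^q}\le C\|\zeta_k\|_{L^q}.
\]
Taking the $\ell^q$ norm in $k$, we get $\|Y\|_{\sS^q}\le C(\|y\|+\|\xi\|_{L^q})\le C\|\xi\|_{L^q}$. Lemma \ref{lem:energy} supplies the bound for $Z$.

(4) $\Rightarrow$ (1) is immediate.
\end{proof}

\subsection{Application to \'Emery's example}

Let $n=2$ and $a>0$. Let $\vartheta<T$ be the exit time from $(-a,a)$ of the process $\Theta$ in \eqref{theta}. In complex notation, put
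\[
 A_t=i\,(T-t)^{-1/2}1_{\{t<\vartheta\}} .
\]
Then $A\in\bmo$, because $\int A\,dB^1$ is bounded. Up to the time change, the case $a=\pi/2$ is the example of \cite{Emery}; see also \cite[Example 2.1]{Jac}.

\begin{corollary}
Let $q\in(1,\infty]$ and $a_p=\pi/(2\sqrt p)$.
\begin{enumerate}
\item If $a<a_p$, then BSDE($A$) is well-posed in $\sS^q$.
\item If $a=a_p$, then for some $\xi\in L^q$, HBSDE($A$) has no solution with $Y\in\sS^q$.
\item If $a>a_p$, then for every $(\xi,\beta)\in L^q\times L^{1,q}$, BSDE($A$) has infinitely many solutions in $\sS^q\times\sZ^q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\lambda=\pi^2/(8a^2)$ and $\phi(x)=\cos(\pi x/(2a))$. The three cases correspond to $\lambda>p/2$, $\lambda=p/2$ and $\lambda<p/2$. The probability that a Brownian motion started at $x\in(-a,a)$ stays in this interval up to time $s>0$ is
\[
 Q(s,x)=\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\,e^{-(2j+1)^2\lambda s}\cos\frac{(2j+1)\pi x}{2a}.
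\]
We have
\begin{equation}\label{survival}
 e^{-\lambda s}\phi(x)\le Q(s,x)\le C(a)\,e^{-\lambda s}\phi(x),\qquad s\ge1 .
\end{equation}
The upper bound follows from $|\cos((2j+1)y)|\le(2j+1)|\cos y|$. The lower bound holds because $\phi\le1$ is an eigenfunction of the killed Brownian semigroup with eigenvalue $e^{-\lambda s}$.

Now $|vS_{\tau,t}|=|v|\exp(\frac12\int_\tau^t|A|^2du)$. By the strong Markov property, for $s>0$,
\[
 m_{\tau,v}(s)=|v|^pe^{ps/2}\,\bP_\tau\Big[\int_\tau^T|A|^2dt\ge s\Big]=|v|^pe^{ps/2}\,Q(s,\Theta_\tau)1_{\{\tau<\vartheta\}} .
\]
If $\lambda>p/2$, then \eqref{survival} gives $\RH{p}$, and Theorem \ref{thm:main} proves (1). If $\lambda\le p/2$, then \eqref{survival} gives $\bE|S_T|^p=\infty$, so the equation is not well-posed.

Suppose $\lambda=p/2$, and take $\tau=0$ and $|v|=1$. As $s\to\infty$, the right side of \eqref{remainder} stays bounded while the left side tends to infinity. By Theorem \ref{thm:exist}, this proves (2).

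Suppose $\lambda<p/2$. Then \eqref{survival} gives
\[
 m_{\tau,v}(2s)\ge C(a)^{-1}e^{(p/2-\lambda)s}\,m_{\tau,v}(s),\qquad s\ge1,
\]
so \eqref{three} holds for large $s$. By Theorem \ref{thm:exist}, all data have a solution satisfying \eqref{est}. Since the equation is not well-posed, there is a nonzero solution in $\sS^q\times\sZ^q$ with zero data. Adding its multiples to any solution proves (3).
\end{proof}

\end{document}
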